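# Super-Optimal Unfolding-based Partial Order Reduction: A Tight Time–Space Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal partial order reductions explore one execution per Mazurkiewicz trace. Unfolding methods can do exponentially less work, but they store every event. We determine the tradeoff between the two. Our algorithm explores each trace at most once, handles non-terminating systems, and covers all compatible combinations of $q$ events. For large $q$ this gives the guarantees of Rodríguez, Sousa, Sharma and Kroening. For assertion checking it gives much more. If a $k$-thread program has an unfolding prefix of $N$ events, then at most $N$ executions are explored, in memory $S$ and time $S^2(N/S)^{1+\lfloor\log_2k\rfloor}$, up to factors polynomial in the size of one execution. This holds for every $1\le S\le N$, whereas the number of traces can be $N^{\Omega(k)}$. We prove a matching unconditional lower bound for black-box exploration of systems with the same parameters. We also show that the full pruning power of cutoff events is unavailable unless memory nearly holds the pruned prefix.

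## 1 Introduction

Two families of methods exploit the independence of concurrent actions. Dynamic partial order reductions (DPORs) enumerate Mazurkiewicz traces, and the best of them need only polynomial memory [3, 4]. Unfolding methods [7, 8] enumerate events. These can be exponentially fewer than the traces, but all of them are kept in memory.

Rodríguez et al. [1] joined the two approaches. They proved that their algorithm visits each maximal configuration of a finite unfolding exactly once, and that with cutoff events it terminates and covers all reachable states of any finite-state system. They call the algorithm *super-optimal* because cutoffs may take it below the number of traces. No such saving is guaranteed, and without cutoffs there is none. Three questions remain.

1. How far below the number of traces can a stateless exploration be guaranteed to go?
2. How much time does additional memory save?
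3. Can an algorithm with little memory prune as effectively as an unfolder?

Our main result, Theorem 7, extends the theorems of [1] with a coverage parameter $q$ and a memory parameter $S$. The largest value of $q$ gives the termination, optimality and completeness statements of [1]. Assertions need only $q=1$, and mutual exclusion needs $q=2$. In these two cases a $k$-thread program is explored in polynomial space and in time
$$\mathrm{poly}\cdot\theta^{\,1+\lfloor\log_2k\rfloor},$$
where $\theta$ is the *least* number of executions that achieves the required coverage. Theorem 9 shows that the exponent and the dependence on $S$ are optimal for systems with the same parameters. This answers (1) and (2). Theorem 11 answers (3) in the negative. The lower bounds concern algorithms that learn about a system by executing its transitions, as DPORs do.

**Example 1.** Each of $k=2^h$ processes chooses one of $K$ values, bit by bit. The processes then meet in pairs along a binary tree. At each node, only $K$ of the $K^2$ possible pairs allow the meeting to take place. An assertion is checked at the root. There are $K^k$ maximal traces, at most $3kK$ events, and no cutoffs. A trace-optimal DPOR explores $K^k$ executions. Our algorithm takes about $K^{h+1}$ steps with memory polynomial in $k\log K$, and about that many are necessary. For 64 processes the exponent drops from 64 to 7.

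The logarithmic exponent comes from a counting argument of *local first search* [10, 11, 12], a stateful technique. Section 6 details what we take from it.

Sections 2 and 3 give the model and its parameters. Section 4 presents the algorithm and Section 5 the lower bounds. Sections 6 and 7 discuss related work and conclude. All proofs are in the appendices.

## 2 Execution Model and Unfoldings

We use the model of [1]. A *system* has a set of states, an initial state, and a finite set $T$ of *transitions*, which are partial functions on states. Finitely many states are reachable. A symmetric, irreflexive *independence* relation on $T$ is given. At every reachable state, independent transitions neither enable nor disable one another, and they commute when both are enabled.

We use the following facts about the unfolding $\mathcal U$ [1, §3], omitting its bottom event.

- A *configuration* is a finite, causally closed, conflict-free set of events. Configurations correspond bijectively to the Mazurkiewicz traces of runs. The runs of a configuration $C$ are its linearizations, and all of them reach the same state $\mathit{state}(C)$.
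- The events are the pairs $e=\langle t,H\rangle$ such that the configuration $H$ enables $t$ and all maximal events of $H$ have labels dependent with $t$. The label of $e$ is $t$, and its set of causes is $\lceil e\rceil=H$.
- Distinct, causally unrelated events with dependent labels are in conflict. Every conflict is inherited from such a pair.

Write $[e]=\lceil e\rceil\cup\{e\}$ and $[X]=\bigcup_{x\in X}[x]$. A set $X$ is *compatible* if $[X]$ is a configuration. The maximal events of $\lceil e\rceil$ are the *immediate causes* of $e$.

If $C$ enables $t$, let $\mathit{ev}(t,C)=\langle t,[X]\rangle$, where $X$ consists of the events of $C$ whose labels are dependent with $t$. This is the event added to $C$ by firing $t$.

We represent $e$ by the lexicographically least run of $[e]$, and write $\prec$ for the lexicographic order on these representations. Causes, conflicts and states can be computed from them in polynomial time.

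**Cutoffs.** Fix a finite table $G$ of cached events, possibly empty. An event $e$ is a *cutoff* if some $e'\in\lceil e\rceil\cup G$ satisfies
$$\mathit{state}([e'])=\mathit{state}([e])\quad\text{and}\quad|[e']|<|[e]|.\tag{1}$$
Let $P$ be the prefix formed by the events that have no cutoff among their causes. If all runs terminate and $G=\emptyset$, then $P=\mathcal U$.

Let $N=|P|$, which we assume to be positive, and let $\Omega$ be the set of maximal configurations of $P$. Let $n\ge2$ bound $|T|$, the bit length of a state, and the size of every configuration of $P$. Evaluating a transition counts as one step. We call an algorithm *stateless* if it uses $n^{O(1)}$ memory.

## 3 Width, Degree and Covers

For a subset $X$ of a configuration, $\mathit{wd}(X)$ denotes the size of its largest causal antichain. It is computable in polynomial time by bipartite matching. An immediate cause $y$ of $e=\langle t,H\rangle$ is *dispensable* if $H\setminus\{y\}$ also enables $t$.

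**Definition 2 (Width and degree).** A system has *width at most $w$* if $\mathit{wd}(C)\le w$ for every configuration $C$. It has *degree at most $d$* if every event with more than $d$ immediate causes has at least two dispensable ones.

We assume $2\le d\le w\le n$. This excludes no system, since $d=w=n$ is always valid. A product of $k$ processes in which at most $d$ processes synchronize at a time has width at most $k$ and degree at most $d$.

A program with $k$ threads, using reads, writes, read-modify-writes and mutexes, has width at most $k$ and **degree at most 2**. Here two operations are dependent if they share a thread or a mutex, or if they access the same variable and are not both reads. Immediate causes have pairwise independent labels, so a mutex operation has at most two. Whether any other operation is enabled depends only on its own thread, so all but at most one of its immediate causes are dispensable. Note that a write may have $k$ immediate causes.

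A *$q$-cover* is a subset of $\Omega$ such that every compatible set of at most $q$ events of $P$ lies in one of its members.

**Lemma 3.** The prefix $P$ is finite, and the following hold.

1. Every transition that occurs in some run occurs in every 1-cover.
2. Let $\varphi$ be a function on states such that no $q+1$ of the transitions that can change $\varphi$ are pairwise independent. In every $q$-cover, each reachable value of $\varphi$ is attained at a subconfiguration of some member.
3. The only $w$-cover is $\Omega$. Every reachable state is attained at a subconfiguration of a member of $\Omega$.

Item 2 applies, for instance, to the joint local state of any $q$ threads.

Our exponents are defined as follows, where the empty sequence is allowed:
$$\rho(v)=\max\Big\{1+\sum_j(a_j-1):\ a_j\in\{2,\dots,d\},\ \prod_ja_j\le v\Big\},$$
$$r=\max_{1\le i\le q}\big(i-1+\rho(\lfloor w/i\rfloor)\big).$$

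**Lemma 4.** Let $v\ge1$ and $1\le q\le w$.

1. We have $\min(d,v)\le\rho(v)\le v$ and $q\le r\le w$. Moreover, $i-1+\rho(\lfloor v/i\rfloor)\le\rho(v)$ for $2\le i\le\min(d,v)$.
2. With $h=\lfloor\log_dv\rfloor$, we have $\rho(v)=h(d-1)+\lfloor v/d^h\rfloor$. If $v\ge d$, some maximizing sequence has $a_1=d$.
3. If $q\le d$, then $r=\rho(w)$. If $q\ge d$, then $r=q-1+\rho(\lfloor w/q\rfloor)$.

In particular, $r=q+\lfloor\log_2(w/q)\rfloor$ when $d=2$.

## 4 Stateless Exploration Algorithm

An unfolder finds new events by combining stored ones. Our algorithm regenerates the events that it cannot store. It keeps one ingredient of the new event in memory and enumerates the others recursively. The recursion is shallow because the missing parts of the other ingredients are narrow.

For $B\subseteq P$ and $v\ge0$, define
$$P(B,v)=\{e\in P:\mathit{wd}([e]\setminus B)\le v\}.$$
This set grows with $B$. We have $P(\emptyset,w)=P$ and $P(B,0)\subseteq B$.

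The next lemma is the counting argument of local first search [10], taken relative to $B$.

**Lemma 5 (Ordering).** Given $B$, a compatible set $X$ can be arranged in polynomial time into a *canonical order* $x_1,\dots,x_m$ such that, for all $i$,
$$\mathit{wd}\big([x_i]\setminus(B\cup[\{x_1,\dots,x_{i-1}\}])\big)\le\mathit{wd}([X]\setminus B)/i.$$

Let $\mathit{Ext}(B)$ be the set of events $\langle t,H\rangle\in P$ such that $H$ is a union of at most $d$ sets of the form $[x]$ or $\lceil x\rceil$ with $x\in B$. The empty union is allowed. Trying all choices lists $\mathit{Ext}(B)$, with repetitions, in time $(2|B|+1)^dn^{O(1)}$ and additional space $n^{O(1)}$.

**Lemma 6 (Decomposition).** Given $B\subseteq P$ and $e\in P$ with $\lceil e\rceil\ne\emptyset$, one can compute in polynomial time $x_1,\dots,x_m\in P$, with $1\le m\le d$, such that:

1. $|[x_i]|<|[e]|$ for all $i$;
2. $e\in\mathit{Ext}(\{x_1,\dots,x_m\})$;
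3. if $v\ge1$ and $e\in P(B,v)$, then $x_i\in P(B\cup[\{x_1,\dots,x_{i-1}\}],\lfloor v/i\rfloor)$ for all $i$.

Call $x_1$ the *parent* $\mathit{par}_B(e)$. The parent need not be a cause of $e$, and may be in conflict with it. This freedom is what accommodates writes that follow many reads.

Events without causes get an artificial parent $\bot$, with $[\bot]=\emptyset$. For $v\ge1$, the set $P(B,v)\cup\{\bot\}$ is then a tree of height at most $n$. The generator `Blocks` traverses this tree in blocks of at most $b=4dS$ events. A generator is suspended at each `yield` until its caller asks for the next value.

For a configuration $C$ of $P$, let $\mathit{comp}(C)\in\Omega$ be its greedy completion. It is obtained by repeatedly adding $\mathit{ev}(t,C)$ for the least enabled $t$ such that this event is in $P$. Fix also a lexicographic order on sets of events.

**Algorithm 1.** The input is the system, the table $G$, and the numbers $n,w,d,q,S$.

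```
Main
  Starting from B = ∅, repeat B := B ∪ Ext(B) until B is stable.
    Give up as soon as more than 2d(n+2)S events are stored.
  if B became stable:
    Visit(X) for each compatible X ⊆ B with 1 ≤ |X| ≤ q
  else for m = 1,…,q:
    for (Y_1,…,Y_m) in Chains(∅, w, 1, m):
      for (x_1,…,x_m) in Y_1 × … × Y_m:
        if the x_i are distinct, compatible, and in canonical
           order with respect to ∅:  Visit({x_1,…,x_m})

Visit(X)
  C := comp([X])
  if X is the least X' ⊆ C with 1 ≤ |X'| ≤ q and comp([X']) = C:
    output C

Chains(B, v, i, j)
  if i > j: yield the empty tuple
  else for Y in Blocks(B, ⌊v/i⌋):
    for Z in Chains(B ∪ [Y], v, i+1, j): yield (Y, Z)

Blocks(B, v)
  Q := {⊥};  last(⊥) := −∞;  j := min(d, v)
  while Q ≠ ∅:                                    // one round
    X := the b deepest nodes of Q (all of Q if |Q| < b);  Y := ∅
    for (Y_2,…,Y_j) in Chains(B ∪ [X], v, 2, j):
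      for e in Ext(B ∪ [X ∪ Y_2 ∪ … ∪ Y_j]):      // one scan
        if e ∈ P(B,v), par_B(e) ∈ X and e ≻ last(par_B(e)):
          add e to Y, and keep only the b least elements of Y
    for e in Y, in increasing order:
      last(par_B(e)) := e;  last(e) := −∞
    if |Y| < b: Q := Q \ X, and forget last on X
    Q := Q ∪ Y;  yield Y
```

**Theorem 7 (Main theorem).** Consider a system of width at most $w$ and degree at most $d$. Let $1\le q\le w$, $1\le S\le N$ and $|G|\le S$. Algorithm 1 has the following properties.

- **Termination.** It stops within time $n^{O(d+q)}\big(N^q+S^d(N/S)^r\big)$.
- **Memory.** It uses $S\,n^{O(1)}$ bits.
- **Super-optimality.** It outputs no configuration twice, and at most $\min(|\Omega|,N^q)$ in total.
- **Completeness.** Its output is a $q$-cover.

The hidden constants are absolute. The time bound includes all regeneration of events.

For $q=w$, Lemma 3 shows that each maximal configuration is output exactly once and that all reachable states are covered. These are the guarantees proved in [1]. The gain in time is for small $q$.

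**Corollary 8.** Let $G=\emptyset$, and let $\theta$ be the least size of a $q$-cover. A stateless algorithm computes a $q$-cover in time $n^{O(d+q)}\theta^r$. For $k$-thread programs with $k\ge2$ and $q\le2$, this time is $n^{O(1)}\theta^{1+\lfloor\log_2k\rfloor}$.

## 5 Limits to Further Improvements

A *black-box algorithm* knows $T$, the independence relation, the initial state and the encoding of states. In one *step* it outputs a run, or evaluates a transition at any state of its choice, reachable or not. Its *memory* is the number of bits retained between steps. Computation is free, as is access to the step number and to a random tape. It must succeed with probability at least $2/3$ on every instance, and we count steps in the worst case.

### 5.1 Time and Memory

Here $G=\emptyset$ and all systems terminate, so $P=\mathcal U$.

**Theorem 9 (Lower bound).** Let $2\le d\le w$ and $1\le q\le w$. Let $K$ be a power of two and $m$ an integer with $8w\log_2K\le m\le K/6$, where $K\ge2$. Put $a=d$ if $q\le\max(d,w/d)$, and $a=2$ otherwise.

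There is a family of systems of width at most $w$ and degree at most $d$, with $N\le3wK$ and $n=O(w^2\log K)$, on which every black-box algorithm with $m/2$ bits of memory needs at least
$$\frac{m^a\,(K/m)^r}{12\,w^5}$$
steps to output a $q$-cover. For $q=1$ the same bound holds for deciding whether a given transition can fire.

For fixed $w$, the parameter $n$ is logarithmic in $N$. So the exponent $r$ is optimal for stateless algorithms, for all $d$, $w$ and $q$. The term $N^q$ in Theorem 7 is also needed, as $q$ independent processes show. Hence, if $d=2$ or $q\le\max(d,w/d)$, the whole tradeoff is optimal up to polylogarithmic factors.

The systems of Theorem 9 use guarded synchronization. A logarithmic exponent remains necessary without any blocking.

**Corollary 10.** Fix $h\ge1$ and $k=3\cdot2^h-1$. There are deterministic $k$-thread programs using only reads and writes, with $N\to\infty$ and $n=O(\log N)$, on which stateless black-box assertion checking takes at least $N^{(h+1)/2-o(1)}$ steps.

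### 5.2 Cutoffs

*McMillan's prefix* [7] is defined like $P$, except that the event $e'$ in (1) may be any event of the prefix itself. The definition is by induction on $|[e]|$. One would like Theorem 7 to hold with $N$ replaced by the size of this prefix. This is false by an exponential margin.

**Theorem 11 (Cutoffs need memory).** Let $K\ge2$ be a power of two and $h$ an integer with $\log_2K\le h\le K/512$. There is a family of terminating systems with the following properties.

- Every event has at most two immediate causes. Run lengths, state lengths and $|T|$ are $O(h^3)$.
- McMillan's prefix has $O(Kh^5)$ events.
- Every black-box algorithm with $K/128$ bits of memory needs more than $2^{h-2}$ steps to decide whether a given transition can fire.

Take $h=\lfloor K^\delta\rfloor$ for a fixed $0<\delta<1/5$, and let $Z=\Theta(Kh^5)$ be the bound on the size of the prefix. An unfolder solves these instances in time $Z^{O(1)}$. With memory $Z^{1-5\delta}$, at least $2^{Z^{\delta/2}}$ steps are needed for large $K$.

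## 6 Related Work

Optimal DPOR is due to Abdulla et al. [2], and its unfolding-based form to Rodríguez et al. [1]. Nguyen et al. [5] proved that computing the alternatives used in [1] is NP-complete. Algorithm 1 does not compute alternatives. TruSt [3] and POP [4] combine optimality with polynomial memory, but they visit every trace. Herbreteau et al. [6] proved that near-optimal stateful reduction is NP-hard when all traces must be represented. Our lower bounds apply even to local reachability, and need no complexity assumption.

Unfolders [7, 8] and the testing method of Kähkönen et al. [9] work at the level of events and can beat the number of traces exponentially. They store the unfolding, which is the end $S=N$ of our tradeoff.

The closest technique is local first search, introduced by Niebert et al. [10] and developed in [11, 12]. It finds local states through traces with few maximal events. Lemma 5 is its basic argument, and $\rho$ is essentially its bound on the number of maximal events. Those searches store the states they visit. Their degree parameter also counts all pairwise independent transitions that depend on a common one, so it can equal $k$ when reads commute. Our additions are the decomposition through dispensable causes, which gives degree 2 for such programs, the repetition-free traversal for every memory size, and the proof that $\rho$ is the exact exponent of stateless exploration.

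Canonical parents come from reverse search [13], and the use of blocks from nested-loop joins in databases. The lower bounds iterate the time-window method of Borodin and Cook [14]. Nested random problems have been used for time–space lower bounds in cryptography [15, 16].

## 7 Conclusions

A stateless exploration can be guaranteed to need no more executions than there are events. For systems of degree 2, the price of not storing the unfolding is exactly an exponent $1+\lfloor\log_2w\rfloor$. Forgetting the events that justify cutoffs can cost exponentially more.

The lower bounds do not apply to algorithms that analyse the code of the transitions. For programs with only reads and writes, a factor of about two remains between the exponents of Theorem 7 and Corollary 10. The algorithm has not been implemented.

## References

1. C. Rodríguez, M. Sousa, S. Sharma, D. Kroening. Unfolding-based partial order reduction. CONCUR 2015. Long version: arXiv:1507.00980.
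2. P. Abdulla, S. Aronis, B. Jonsson, K. Sagonas. Optimal dynamic partial order reduction. POPL 2014.
3. M. Kokologiannakis, I. Marmanis, V. Gladstein, V. Vafeiadis. Truly stateless, optimal dynamic partial order reduction. POPL 2022.
4. P. Abdulla, M. F. Atig, S. Das, B. Jonsson, K. Sagonas. Parsimonious optimal dynamic partial order reduction. CAV 2024.
5. H. Nguyen, C. Rodríguez, M. Sousa, C. Coti, L. Petrucci. Quasi-optimal partial order reduction. CAV 2018.
6. F. Herbreteau, S. Larroze-Jardiné, I. Walukiewicz. Partial-order reduction is hard. CONCUR 2025.
7. K. McMillan. Using unfoldings to avoid the state explosion problem in the verification of asynchronous circuits. CAV 1992.
8. J. Esparza, S. Römer, W. Vogler. An improvement of McMillan's unfolding algorithm. Formal Methods in System Design 20, 2002.
9. K. Kähkönen, O. Saarikivi, K. Heljanko. Unfolding based automated testing of multithreaded programs. Automated Software Engineering 22, 2015.
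10. P. Niebert, M. Huhn, S. Zennou, D. Lugiez. Local first search: a new paradigm for partial order reductions. CONCUR 2001.
11. S. Bornot, R. Morin, P. Niebert, S. Zennou. Black box unfolding with local first search. TACAS 2002.
12. M. Kurbán, P. Niebert, H. Qu, W. Vogler. Stronger reduction criteria for local first search. ICTAC 2006.
13. D. Avis, K. Fukuda. Reverse search for enumeration. Discrete Applied Mathematics 65, 1996.
14. A. Borodin, S. Cook. A time-space tradeoff for sorting on a general sequential model of computation. SIAM Journal on Computing 11, 1982.
15. H. Abusalah, J. Alwen, B. Cohen, D. Khilko, K. Pietrzak, L. Reyzin. Beyond Hellman's time-memory trade-offs with applications to proofs of space. ASIACRYPT 2017.
16. Z. Hao, Z. Huang, Q. Liu. On the need for (quantum) memory with short outputs. arXiv:2602.23763, 2026.

## A Proofs: Width, Degree and Covers

**Proof of Lemma 3.** In a causal chain of $P$, no event except the last is a cutoff. The local configurations of these events therefore reach distinct states, so chains have bounded length. Equally labelled events of a configuration form a chain. Hence configurations of $P$ have bounded size, and $P$ is finite.

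Let $C$ be a smallest configuration of $\mathcal U$ that reaches a given state $s$. Suppose that it contains a cutoff $e$, justified by $e'$. Take a run of $C$ that begins with a run of $[e]$, and replace that beginning by a run of $[e']$. The result is a shorter run to $s$, a contradiction. So $C$ has no cutoff and lies in $P$.

For item 1, if $s$ enables $t$, then $\mathit{ev}(t,C)\in P$.

For item 2, let $X$ consist of the events of $C$ whose labels can change $\varphi$. Then $\varphi$ has the same value at $[X]$ and at $C$. The maximal events of $[X]$ belong to $X$ and have pairwise independent labels. There are thus at most $q$ of them, and some member of the cover contains $[X]$.

For item 3, every configuration has at most $w$ maximal events. So every configuration of $P$, including $C$, lies in a member of any $w$-cover. A maximal configuration must equal that member. ∎

**Proof of Lemma 4.** The upper bounds in item 1 follow from $1+\sum(a_j-1)\le\prod a_j$. The lower bounds follow from sequences of length at most one and from the choice $i=q$. For the last inequality, prepend $i$ to a sequence that is maximizing for $\lfloor v/i\rfloor$.

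Replacing two entries $x\ge y\ge2$ by $x+1$ and $y-1$ preserves their sum and decreases their product. Entries equal to 1 can be dropped. So some maximizing sequence consists of $j$ copies of $d$ and one entry $c$ with $1\le c<d$. Its value $j(d-1)+c$ is largest for $j=h$ and $c=\lfloor v/d^h\rfloor$. This proves item 2.

For $q\le d$, item 3 follows from item 1. For $q\ge d$, note that $r$ maximizes $i+\sum(a_j-1)$ subject to $i\le q$ and $i\prod a_j\le w$. After a swap we may assume that $i$ is the largest entry. The same exchange then raises $i$ until $i=q$ or no $a_j$ remains. In the latter case, $i=q$ is feasible and at least as good. ∎

## B Proofs: Exploration Algorithm

Sets of events are kept in balanced search trees, and $G$ is indexed by state. Since $\log N=n^{O(1)}$, each lookup costs $n^{O(1)}$.

### B.1 General Lemmas

**Proof of Lemma 5.** For $x\in X$ put $\mathit{priv}(x)=[x]\setminus(B\cup[X\setminus\{x\}])$. Let $x\ne y$, $e\in\mathit{priv}(x)$ and $e'\in\mathit{priv}(y)$. Then $e\le e'$ is impossible, since it would put $e$ in $[y]$. So these sets are disjoint and mutually incomparable, and
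$$\sum_{x\in X}\mathit{wd}(\mathit{priv}(x))\le\mathit{wd}([X]\setminus B).\tag{2}$$
Let $x_m$ minimize $\mathit{wd}(\mathit{priv}(x))$, with ties broken by $\prec$. It satisfies the required bound. Order $X\setminus\{x_m\}$ recursively. ∎

**Proof of Lemma 6.** Let $e=\langle t,H\rangle$, and let $X$ be its set of immediate causes, so that $[X]=H$. If $|X|\le d$, take $X$ in canonical order. Lemma 5 gives item 3, and the other items are immediate.

Otherwise $X$ has at least two dispensable elements. Let $y$ be a dispensable element that minimizes $\mathit{wd}(\mathit{priv}(y))$, with ties broken by $\prec$. Set
$$x_1=\mathit{ev}(t,H\setminus\{y\}),\qquad x_2=y.$$
All labels in $X$ are dependent with $t$, so
$$[X\setminus\{y\}]\subseteq\lceil x_1\rceil\subseteq H\setminus\{y\}.$$
The second inclusion gives $x_1\in P$ and item 1. The two inclusions give $H=\lceil x_1\rceil\cup[x_2]$, which is item 2.

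Now let $e\in P(B,v)$ with $v\ge1$. An antichain of $[x_1]\setminus B$ is either $\{x_1\}$ or a subset of $H\setminus B$. Hence $x_1\in P(B,v)$. Also $[x_2]\setminus(B\cup[x_1])\subseteq\mathit{priv}(y)$, and this set has width at most $v/2$ by (2). ∎

### B.2 Traversal

**Lemma 12.** Let $B\subseteq P$ and $v\ge1$. The call `Blocks(B,v)` terminates. It yields at least once, and its blocks are disjoint and have union $P(B,v)$. It makes at most $R=2N/b+n+2$ rounds, and $|Q|\le2bn+1$ throughout.

*Proof.* We use induction on $v$. All subcalls have second argument at most $v/2$, and there are none if $v=1$.

We first show that every child $e$ of a node of $X$ appears in some scan of the round. If the parent is $\bot$, then $e$ appears in every scan. Otherwise, take $x_1,\dots,x_m$ from Lemma 6 and put $B_1=B\cup[X]$. Suppose that $B_{i-1}$ contains $B\cup[\{x_1,\dots,x_{i-1}\}]$. Then $x_i\in P(B_{i-1},\lfloor v/i\rfloor)$, and there are two cases.

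- If $i\le v$, then by induction the call `Blocks` with arguments $B_{i-1}$ and $\lfloor v/i\rfloor$ yields a block $Y_i$ that contains $x_i$. Put $B_i=B_{i-1}\cup[Y_i]$.
- If $i>v$, then $x_i\in B_{i-1}$ already. Put $B_i=B_{i-1}$.

Any remaining loops of `Chains` yield at least once. So some scan is over a set that contains all the $x_i$, and this scan lists $e$.

Next, the following invariant holds: for $x\in Q$, the children of $x$ yielded so far are exactly those that are $\preceq\mathit{last}(x)$. Indeed, by the previous paragraph, $Y$ consists of the $b$ least unyielded children of nodes of $X$, or of all of them if there are fewer. The update of $\mathit{last}$ therefore preserves the invariant. Consequently no event is yielded twice, and a node leaves $Q$ only after all its children have been yielded.

We now count rounds.

- At most $N/b$ rounds have $|Y|=b$.
- At most $(N+1)/b$ rounds have $|Y|<b$ and $|X|=b$, since each removes $b$ nodes for good.
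- Any other round replaces all of $Q$ by children of its nodes. This empties $Q$ or increases its least depth. That depth never decreases and is at most $n$, so there are at most $n+1$ such rounds.

The call thus ends within $R$ rounds. At that point $Q$ is empty, so every event of the tree has been yielded.

Finally, nodes of depth $i\ge1$ enter $Q$ only when $X$ contains a node of depth $i-1$. By the choice of $X$, the set $Q$ then has fewer than $b$ nodes of depth $i$, and at most $b$ are added. So $Q$ never has more than $2b$ nodes of one depth. ∎

### B.3 Proof of Theorem 7

**Completeness and super-optimality.** By Lemma 6 and induction on $|[e]|$, a stable set $B$ equals $P$. If the first phase gives up, then Lemmas 5 and 12 show that the loops of `Main` produce the canonical order of every compatible set of $m\le q$ events. They produce each tuple at most once, because the blocks of each call are disjoint.

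In both cases `Visit` is called exactly once on each compatible $X$ with $1\le|X|\le q$. Among the sets with a given completion, exactly one passes the test in `Visit`. So every completion is output exactly once, and the output is a $q$-cover. There are at most $N^q$ sets $X$.

**Memory.** A call of `Blocks` that is suspended at `yield` has no live subcalls. We claim that a call with parameter $v$ accounts for at most $\rho(v)$ live calls, itself included. During a scan there are $\min(d,v)$ of them. While the subcall of loop $i$ runs, there are by induction at most $1+(i-2)+\rho(\lfloor v/i\rfloor)$. Both numbers are at most $\rho(v)$ by Lemma 4.

In the same way, `Main` has at most $r\le n$ live calls of `Blocks`. By Lemma 12, each stores $O(bn)$ events in its own variables. Each argument $B$, and each scanned set, is the causal closure of at most one set of $b$ events per live call. It therefore has at most $rbn$ elements. The total memory is $Sn^{O(1)}$, and the first phase obeys the same bound.

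**Time.** After $i$ passes, the first phase has found all events with $|[e]|\le i$. It therefore makes at most $n+1$ passes and costs $n^{O(d)}S^d$. Processing tuples and calling `Visit` costs $n^{O(q)}N^q$ in either branch.

If the first phase gives up, then $N>2d(n+2)S$. Since $b=4dS$, this gives
$$dR\le\frac N{2S}+d(n+2)\le\frac NS.\tag{3}$$
Let $c=n^{O(d)}S^d$ bound the cost of one scan together with the associated bookkeeping. Let $\tau(v)$ be the largest total time spent in a call of `Blocks` with parameter $v$, including its subcalls. Put $j=\min(d,v)$. A round performs at most $R^{j-1}$ scans and starts loop $i$ at most $R^{i-2}$ times. Hence
$$\tau(v)\le cR^j+\sum_{i=2}^jR^{i-1}\tau(\lfloor v/i\rfloor).$$
We claim that $\tau(v)\le c(dR)^{\rho(v)}$. By induction and Lemma 4, each of the $j\le d$ terms on the right is at most $c\,d^{\rho(v)-1}R^{\rho(v)}$, which proves the claim.

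The calls made by `Main` therefore cost at most
$$q\sum_{i=1}^qR^{i-1}\tau(\lfloor w/i\rfloor)\le q^2c\,(dR)^r.$$
Inequality (3) completes the proof. ∎

**Proof of Corollary 8.** A $q$-cover contains every event, so $N\le n\theta$. Take $S=n$ and use $q\le r$. If $N<n$, the first phase succeeds and the total time is $n^{O(d+q)}$. ∎

## C Proofs: Limits to Further Improvements

### C.1 A Guessing Lemma

Consider independent variables, each uniform on a set of size $D$. A deterministic adaptive procedure may *open* a variable to see its value, or *test* whether it equals a given value. A test is *fresh* if it has not been made before and its variable has been neither opened nor successfully tested.

**Lemma 13.** The probability that at least $m$ of the first $p$ fresh tests succeed is at most $\binom pmD^{-m}\le(3p/(mD))^m$.

*Proof.* Fix a set $I$ of $m$ positions. Simulate the procedure up to the last of them, answering a fresh test positively exactly when its position is in $I$, without inspecting the variable. A positive answer *claims* a value, which is used for all later accesses to that variable. Unclaimed variables are opened truthfully, and the other non-fresh tests are answered from the information already given.

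At each position in $I$, the variable concerned has been neither inspected nor claimed. So the claim is correct with probability $1/D$, even given the values of all previously opened or claimed variables. All $m$ claims are thus made and correct with probability at most $D^{-m}$.

If the first $m$ successes of the real procedure occur at $I$, then the simulation agrees with it and all claims are correct. Sum over $I$. ∎

In the proofs below we fix the algorithm's random tape. The estimates hold for every tape, and hence on average.

### C.2 Proof of Theorem 9

**The systems.** Choose $i\le q$ and $a_1,\dots,a_h\in\{2,\dots,d\}$ with
$$i\prod_ja_j\le w,\qquad r=i+\sum_j(a_j-1).$$
By Lemma 4 we can take $h\ge1$ and $a_1=d$ if $q\le\max(d,w/d)$.

Form $i$ ordered trees with leaves at level 0, in which each node of level $j$ has $a_j$ children. An *assignment* $z$ gives each leaf a value in $V=\{0,\dots,K-1\}$. Write $z_u$ for the value of the leftmost leaf below a node $u$.

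For each node $u$ of level $j\ge1$, choose an independent, uniformly random function $f_u:V\to V^{a_j-1}$. Every leaf is *valid*. A node $u$ with children $u_1,\dots,u_{a_j}$ is *valid in $z$* if all its children are valid and
$$f_u(z_{u_1})=(z_{u_2},\dots,z_{u_{a_j}}).\tag{4}$$
By induction, for each value of $z_u$, exactly one assignment to the leaves below $u$ makes $u$ valid.

There is one process per leaf. It first chooses its value bit by bit, using two transitions, and then *holds* its leaf with that value. For each inner node $u$, a transition $t_u$ synchronizes the processes of the leftmost leaves of the children of $u$. It is enabled if they hold these children, with assignments whose union makes $u$ valid. The first process then holds $u$ with this union, and the others stop. Transitions on disjoint sets of processes are independent.

The width is at most $w$, and events have at most $d$ immediate causes. Each process has $2K-2$ choice events. An event labelled $t_u$ is determined by its valid assignment, so there are $K$ of them. Thus $N\le3wK-1$ and $n=O(w^2\log K)$.

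Call an assignment *full* if all roots are valid in it. There are $K^i$ full assignments, and each is determined by its $i$ root events. So a $q$-cover must contain a maximal configuration for each of them. If $h=0$, then $r=i\ge2=a$, and this already proves the bound. Assume from now on that $h\ge1$.

**Queries.** Each evaluation can be answered from one *query* $z$, which returns the set of nodes valid in $z$. We also treat the output of a maximal configuration as a query for its assignment. A query is answered bottom-up, and (4) is tested only at nodes whose children are all valid. A *hit of level $j$* is a pair $(u,z_u)$ such that $u$ has level $j$ and is valid in the query $z$.

Put $D_j=K^{a_j-1}$ and
$$L_1=\Big\lfloor\frac{mD_1}{6w}\Big\rfloor,\qquad L_j=L_{j-1}\Big\lfloor\frac{(K/m)^{a_j-1}}6\Big\rfloor\ \ (2\le j\le h),\qquad L=L_h\Big\lfloor\frac{(K/m)^i}6\Big\rfloor.$$
Each rounded quantity is at least 1, so each rounding loses at most a factor 2. Since $12^h\le w^4$, we get
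$$\frac{m^{a_1}(K/m)^r}{12w^5}\le L\le K^w.$$
Consider an algorithm that makes at most $L$ steps.

**Bad events.** Fix a level $j\ge1$, a step number and a memory content, and start the algorithm from there. Say that it is *lucky* if at least $m$ of its first $\lfloor mD_j/6\rfloor$ fresh tests of level $j$ succeed.

Once the functions of the other levels are fixed, the functions of level $j$ are accessed only through tests. By Lemma 13, the algorithm is lucky with probability at most $2^{-m}$. The probability that some choice of level, step and memory content is lucky is therefore at most
$$wK^w\,2^{m/2}\,2^{-m}\le wK^{-3w}<1/12.$$
Assume that no choice is lucky. This covers, in particular, the memory contents that actually occur.

**Windows.** Divide the steps into consecutive *$j$-windows* of length $L_j$. We claim that every $j$-window has fewer than $m$ distinct hits of level $j$.

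The first occurrence of such a hit in a window is a successful fresh test, counting from the start of that window. So it suffices to show that a $j$-window has at most $mD_j/6$ distinct tests of level $j$.

For $j=1$ there are at most $wL_1\le mD_1/6$ tests. For $j>1$, a test is determined by $a_j$ hits of level $j-1$ from a single query. By induction, each $(j-1)$-window contributes at most $m^{a_j}$ distinct tests. The total is at most
$$m^{a_j}(K/m)^{a_j-1}/6=mD_j/6,$$
which proves the claim.

A full assignment is determined by $i$ hits of level $h$. Hence at most $m^iL/L_h\le K^i/6$ full assignments are ever queried. So with probability at least $11/12$ the output is not a $q$-cover. Since $a_1\ge a$, the bound follows.

**The decision problem.** Let $q=i=1$, and add a transition $\mathit{err}$ to the first process. In a negative instance it is never enabled. In a positive instance it is enabled when the process holds the root with a secret, uniformly chosen full assignment, and it then stops the process. This adds at most one event.

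The computations on the two instances agree unless the computation on the negative one queries the secret assignment. This has probability at most $1/12+1/6<1/3$. A correct algorithm needs its acceptance probabilities to differ by at least $1/3$. ∎

### C.3 Proof of Corollary 10

Use one binary tree of height $h$ and take $K=\binom{2c}c$. The query analysis above does not need $K$ to be a power of two.

Each leaf $u$ has two threads. One writes $1,\dots,c$ to a variable $x_u$, which is initially 0. The other reads $x_u$ exactly $c$ times and so observes one of $K$ nondecreasing sequences. It writes the index of this sequence to a variable $y_u$.

Each inner node $u$ has one thread. It reads $y_{u_1}$ and then $y_{u_2}$, and stops as soon as it sees an initial value. If the two assignments it has read make $u$ valid, it writes their union to $y_u$. The root thread then has the transition $\mathit{err}$, as above. There are $3\cdot2^h-1$ threads, and each evaluation needs at most one query.

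We count events. The accesses to $x_u$ are pairwise dependent, so they give fewer than $\sum_{i,j\le c}\binom{i+j}i\le4K$ events.

A write to $y_u$ that is observed precedes the only read of $y_u$. By induction, its causes lie in the subtree of $u$ and are determined by the value written. So there are $K$ such writes. An inner thread therefore has $K+1$ events for its first read and $K(K+1)$ for its second. Exactly $K$ histories of a thread lead to its write of $y_u$. The write may also follow one of at most $K$ reads by the parent that saw the initial value.

Thus $K\le N=O(kK^2)$. For fixed $h$ and $m=(\log K)^{O(1)}$, the analysis of C.2 gives $K^{h+1-o(1)}\ge N^{(h+1)/2-o(1)}$ steps. ∎

### C.4 Proof of Theorem 11

The system guesses keys bit by bit. Every wrong guess is a cutoff, but the event that shows this can be found only with two keys of the previous level.

**Keys.** Put $\kappa=\log_2K$, $\ell=\kappa+h$ and $\Delta=4\ell+2$. For $0\le j\le h$ and $0\le i<K$, the *key* $k_{j,i}\in\{0,1\}^\ell$ consists of the $\kappa$ bits of $i$ followed by a *secret* $\xi_{j,i}\in\{0,1\}^h$. The secrets of level 0 are $0^h$. All other secrets, and the values $g_j(i)\in\{0,\dots,K-1\}$, are independent and uniform. The pair $(k_{j,i},k_{j,g_j(i)})$ is the *$i$-th match* of level $j$.

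A *deviation* of a key is obtained from one of its prefixes of length greater than $\kappa$ by flipping the last bit. A deviation is not a prefix of any key of the same level.

**The systems.** A state is a clock value in $\{0,\dots,h\Delta\}$, a dead state, or a triple $(j,W_1,W_2)$. Each $W_i$ is a word of $\ell$ cells over $\{-,\circ,0,1\}$. The initial state is clock value 0.

For a bit string $u$, let $F(u)$ be the set of words of length $\ell$ of the form
$$u\,{-}^{*}\qquad\text{or}\qquad u\,{\circ}^{a}\,\beta\,{-}^{*}\quad(a\ge0,\ \beta\in\{0,1\}).$$

Each cell of each word has the following *local* transitions.

- $\mathit{prepare}$ changes $-$ to $\circ$, provided that the cell is the first one or that the previous cell holds a bit.
- $\mathit{set}_\beta$ changes $\circ$ to $\beta$. At level 0, $\mathit{set}_1$ is disabled beyond position $\kappa$.

Two local transitions are dependent exactly when one writes a cell that the other accesses. The following *global* transitions are dependent with all transitions.

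- $\mathit{tick}$ increments the clock, up to $h\Delta$.
- $\mathit{start}$ leads from clock value $j\Delta$ to $(j,-^\ell,-^\ell)$.
- The *jumps* are enabled when $(W_1,W_2)$ is a match of the current level $j<h$, say the $i$-th. They lead to all states of level $j+1$ in which one word is in $F(u)$, for a deviation $u$ of $k_{j+1,i}$, and the other is in $F(\varepsilon)$. A jump is named by the side and length of $u$ and by the shapes of the two words. So there are $O(\ell^3)$ jump transitions.
- $\mathit{err}$ leads to the dead state. In a negative instance it is never enabled. In a positive instance it is enabled at one uniformly chosen match of level $h$.

After a jump, one word begins with a deviation forever, so no global transition fires again. Runs therefore have length $O(h^2)$.

After $\mathit{start}$, the local events on each word form a chain in every run. After a jump, each word has one such chain, beginning at its first cell $-$ if there is one. It also has mutually independent $\mathit{set}$ events on the cells that the jump made $\circ$. Hence jumps and $\mathit{err}$ have two immediate causes, and all other events have at most one.

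**The prefix is small.** Call $|[e]|$ the *size* of $e$. A jump into level $j$ has size
$$(j-1)\Delta+1+4\ell+1=j\Delta.$$
This is the least size of any event whose state has level $j$, so no jump is a cutoff. Ticks, starts, and the events after a start that stay on a prefix of a key are not cutoffs either, since no other event has the same state. So all jumps belong to McMillan's prefix, and so do the events whose only immediate cause is a jump.

After $\mathit{start}$, an event that first leaves the prefixes of the keys produces a word $u\,{-}^*$, where $u$ is a deviation. In its local configuration the other word is $-^\ell$. A jump of smaller size reaches the same state, so the event is a cutoff. Each start is therefore followed by $O(K\ell)$ local events of the prefix before any jump.

After a jump into level $j$, each word has at most $2\ell$ events on its cells $\circ$. It also has at most one $\mathit{prepare}$ event directly after the jump, followed by two $\mathit{set}$ events of size $j\Delta+2$. These two are cutoffs, by the following cases, in which the other word is left unchanged.

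- If the word was $u\,{-}^*$, they produce $u\beta'{-}^*$. This word lies in $F(u)$, so another jump reaches the same state.
- If the word was $u\,{\circ}^a\beta\,{-}^*$, they produce $u\,{\circ}^a\beta\beta'{-}^*$. The jump to $u\,{\circ}^{a+1}\beta'{-}^*$, followed by one $\mathit{set}_\beta$, reaches the same state with size $j\Delta+1$.

Each of the $O(hK\ell^3)$ jump events is thus followed by $O(\ell)$ events of the prefix. Since $\ell\le2h$, the prefix has $O(Kh^5)$ events.

**Queries.** Run an algorithm for $L=2^{h-2}$ steps on a negative instance. Only the evaluation of a jump at a state $(j,W_1,W_2)$ with two bit strings depends on the hidden data. Treat such an evaluation, or one of $\mathit{err}$ at such a state, as a query of level $j$. It is answered as follows.

1. Test whether each word is a key of level $j$. This takes one test of a secret per word.
2. If both are keys, with indices $i$ and $i'$, test whether $g_j(i)=i'$.
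3. If that test succeeds and $j<h$, open $\xi_{j+1,i}$.

A key of level $j$ *occurs* in this query if it equals $W_1$ or $W_2$.

**Bad events.** Put $m=K/64$. Start the algorithm from any step and memory content. By Lemma 13, each of the following has probability at most $2^{-m}$:

- at least $m$ of its first $8m^2$ fresh tests of $g_j$ succeed, for a given $j$;
- at least $m$ of its at most $2L$ fresh tests of the secrets of level $j$ succeed, for a given $j\ge1$.

The probability that one of these happens for some level, step and memory content is at most
$$2(h+1)L\,2^{K/128}\,2^{-m}\le2^{2h-K/128}\le2^{-K/256}<1/12.$$
Here we used $K\ge1024$, which follows from the hypotheses. Assume that none of them happens.

**Windows.** We claim that fewer than $2m$ distinct keys of level $j$ occur in any $2^j$ consecutive steps. This is clear for $j=0$.

Consider a window of $2^{j+1}$ steps and split it into two halves. By induction it contains at most $2(2m)^2=8m^2$ distinct tests of $g_j$. So fewer than $m$ secrets of level $j+1$ are opened in it. Any other key of level $j+1$ that occurs in the window causes a successful fresh test of its secret, and there are fewer than $m$ such tests. This proves the claim.

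For $j=h$, the claim says that fewer than $K/32$ keys of level $h$ occur in the entire computation. The algorithm therefore evaluates $\mathit{err}$ at the secret match with probability at most $1/12+1/32<1/3$. As in C.2, it cannot distinguish positive from negative instances. ∎
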